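\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\J{{\mathcal J}}
\def\P{{\mathcal P}}
\def\gA{{\mathfrak A}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\Ad{\operatorname{Ad}}
\def\Tr{\operatorname{Tr}}
\def\supp{\operatorname{supp}}

\title{Local Supercharges and a Short Construction\\ of the Super-Virasoro Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carpi, Hillier, Kawahigashi and Longo which associates nets of $\theta$-summable spectral triples, strongly dense in the local von Neumann algebras, with representations of the super-Virasoro algebra. Any local operator, once multiplied on both sides by the resolvent of the square of a local supercharge, lies in the domain of the superderivation. This follows from an identity between sums of squares, and the same argument serves for the Ramond and the Neveu-Schwarz algebra.
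\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to simplify the construction of spectral triples from the super-Virasoro algebra given in \cite{CHKL}. That construction belongs to the program, proposed in \cite{L}, of studying the sectors of a quantum field theory by means of Connes' noncommutative geometry \cite{C}.

We first recall the result. In a graded unitary representation of the Ramond algebra, the Bose field $L$ and the Fermi field $G$ generate von Neumann algebras $\A(I)$, indexed by the intervals of the circle. The zero mode $Q=G_0$ is an odd square root of $L_0-c/24$, and the graded commutator with $Q$ is a superderivation $\delta$. Let $\gA(I)$ consist of the elements of $\A(I)$ to which all powers of $\delta$ can be applied. It is proved in \cite{CHKL} that $\gA(I)$ is $\delta$-invariant and strongly dense in $\A(I)$. When $e^{-\beta L_0}$ is of trace class for all $\beta>0$, one thus obtains a net of $\theta$-summable spectral triples. For the Neveu-Schwarz algebra the same holds with locally defined superderivations. The difficult point is density.

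The proof in \cite{CHKL} builds on the use of resolvents as mollifiers by Buchholz and Grundling \cite{BG}. It shows that the generators $(L(f)+i\alpha)^{-1}$ and $G(f)(L(f)+i\alpha)^{-1}$ of $\A(I)$ lie in the domain of $\delta$, for large $\alpha$ and a special class of functions $f$. This requires the estimates of Toledano Laredo \cite{TL} for $e^{itL(f)}$ on the domains of the powers of $L_0$, the quantum energy inequality of Fewster and Hollands \cite{FH}, and a separate computation for each kind of generator. Later density results, for the $N=2$ super-Virasoro nets \cite[Sect.~7]{CHKLX}, for super-current algebras \cite[Sect.~6]{CHL} and for nets on the line \cite{Hi}, also proceed through the generators of the model. We know of no other approach in the literature.

Here we approximate an arbitrary local operator directly. Let $a\in\A(I_0)$ with $\overline{I_0}\subset I$, and put $T=G(\varphi)$, where $\varphi$ is supported in $I$ and equal to $1$ on $I_0$. The operators
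\[
a_n=(1+T^2/n)^{-1}\,a\,(1+T^2/n)^{-1}
\]
belong to $\A(I)$ and tend strongly to $a$. They lie in the domain of $\delta$ for two reasons. First, by locality $a$ has the same graded commutator with $Q$ as with $T$, and the resolvents absorb $T$. Second, the commutator $[Q,T^2]=iG(\varphi'\varphi)$ is also dominated by $T$. Indeed $G(f)^2=L(f^2)$ up to a scalar, so that for a large constant $M$
\[
G(\varphi'\varphi)^2+G\big(\varphi\sqrt{M^2-\varphi'^2}\,\big)^2=M^2T^2+\text{const}.
\]
Questions of domain are settled by replacing $T^2$ with $T^2+\eps Q^2$, which does not change the commutator with $Q$.

These two steps, Lemmas \ref{key} and \ref{squares}, replace the whole analysis of the generators. Neither \cite{TL} nor \cite{FH} is needed. No result of \cite{CHKL} is assumed either. Our inputs are the linear energy bounds, which enter the definition of the net, and two classical theorems of Nelson. From these we also derive, in Section \ref{sec:nets}, the known locality and covariance properties that we need.

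Several ideas are borrowed. Local supercharges, the argument for the $\delta$-invariance of $\gA(I)$, and the final smoothing by rotations all come from \cite{CHKL}. The estimate on $[Q,T^2]$ is a local energy bound, of a kind used in \cite{CHKL} and studied in general by Carpi, Tanimoto and Weiner \cite{CTW}. In \cite{CTW} nonnegative test functions are approximated by strictly positive ones, and in the Ramond case our term $\eps Q^2$ does the same.

Section \ref{sec:prelim} contains the operator theory and Section \ref{sec:local} the proof of density. The main theorems are stated and deduced in Sections \ref{sec:R} and \ref{sec:NS}.

\section{Preliminaries on superderivations}\label{sec:prelim}

Let $\H$ be a Hilbert space, with scalar product linear in the second variable. Let $\Gamma$ be a selfadjoint unitary on $\H$, put $\gamma=\Ad\Gamma$, and fix a dense $\Gamma$-invariant subspace $\D$. We regard bounded operators as sesquilinear forms on $\D$. Such forms can be multiplied on either side by symmetric operators preserving $\D$.

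To return from forms to operators, let $X$ be selfadjoint with invariant core $\D$, and let $a,a',b\in B(\H)$. If $Xa-a'X=b$ as forms on $\D$, then the identity extends to $D(X)$ by closure, and $X=X^*$ gives
\begin{equation}\label{core}
aD(X)\subset D(X),\qquad Xav=a'Xv+bv\quad(v\in D(X)).
\end{equation}

Call a selfadjoint operator $Q$ \emph{admissible} if it is odd, that is $\Gamma Q\Gamma=-Q$, and has $\D$ as an invariant core. For any form $b$ we then set
\[
\delta_Q(b)=Qb-\gamma(b)Q .
\]
The mixed terms cancel in the square, so that
\begin{equation}\label{square}
\delta_Q^2(b)=[Q^2,b].
\end{equation}
Let $D(\delta_Q)$ be the set of $a\in B(\H)$ for which the form $\delta_Q(a)$ is bounded, and $C^\infty(\delta_Q)$ the set of those for which all the forms $\delta_Q^k(a)$ are bounded. By \eqref{core} these are the usual domain and smooth domain of the graded commutator with $Q$.

\begin{proposition}\label{basic}
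Let $Q$ be admissible and $\delta=\delta_Q$.
\begin{itemize}
\item[$(i)$] $D(\delta)$ and $C^\infty(\delta)$ are $\gamma$-invariant unital $*$-algebras, on which
\begin{equation}\label{rules}
\begin{gathered}
\delta(ab)=\delta(a)b+\gamma(a)\delta(b),\\
\delta(\gamma(a))=-\gamma(\delta(a)),\qquad \delta(a^*)=-\delta(\gamma(a))^*.
\end{gathered}
\end{equation}
\item[$(ii)$] The operator $\delta:D(\delta)\to B(\H)$ is weakly closed. If $a_j\to a$ weakly and $\sup_j\|\delta(a_j)\|<\infty$, then $a\in D(\delta)$.
\item[$(iii)$] $\delta(a)=0$ if and only if $a$ commutes with the selfadjoint operator $i\Gamma Q$.
\end{itemize}
\end{proposition}

\begin{proof}
The Leibniz rule follows by applying \eqref{core} to $b$ and then to $a$. The other two rules are identities of forms, and the claim on $C^\infty(\delta)$ follows from \eqref{rules} by induction. For $(ii)$, note that $(Qu,av)-(u,\gamma(a)Qv)$ is weakly continuous in $a$ for fixed $u,v\in\D$. For $(iii)$, use $\Gamma\delta(a)=[\Gamma Q,a]$ and \eqref{core}.
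\end{proof}

The next lemma is our source of elements in the domain.

\begin{lemma}\label{key}
Let $Q$ and $T$ be admissible, and assume that
\begin{itemize}
\item[$(a)$] $T^2+\eps Q^2$ is essentially selfadjoint on $\D$ for every $\eps\geq0$;
\item[$(b)$] $K=[Q,T^2]$ satisfies $\|Kv\|^2\leq C^2(\|Tv\|^2+\|v\|^2)$ for all $v\in\D$.
\end{itemize}
If $a\in B(\H)$ and $\delta_Q(a)=\delta_T(a)$ as forms, then
\[
(n+T^2)^{-1}a\,(n+T^2)^{-1}\in D(\delta_Q)\qquad\text{for all } n\geq1 .
\]
\end{lemma}

\begin{proof}
Put $S_\eps=n+T^2+\eps Q^2$ on $\D$. By $(a)$, the space $S_\eps\D$ is dense and $S_\eps^{-1}$ extends to an even positive contraction $R_\eps$. In particular $R_0=(n+T^2)^{-1}$. For $u\in\D$ and $x=S_\eps u$ we have
\begin{equation}\label{apriori}
\|u\|^2+\|Tu\|^2+\eps\|Qu\|^2\leq(u,x)\leq\|x\|^2 .
\end{equation}

Let $\eps>0$. Since $Q$ is closed, \eqref{apriori} shows that $QR_\eps\in B(\H)$. Hence $\delta_Q(R_\eps aR_\eps)$ is bounded, and its norm can be computed on vectors $x=S_\eps u$, $y=S_\eps v$ with $u,v\in\D$. From $QS_\eps=S_\eps Q+K$ we get $R_\eps Qx=Qu+R_\eps Ku$, and likewise for $y$. Therefore
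\begin{align*}
(x,\delta_Q(R_\eps aR_\eps)y)
&=(Qu+R_\eps Ku,\,av)-(u,\,\gamma(a)(Qv+R_\eps Kv))\\
&=(Tu+R_\eps Ku,\,av)-(u,\,\gamma(a)(Tv+R_\eps Kv)),
\end{align*}
the second equality being the hypothesis on $a$. By $(b)$ and \eqref{apriori},
\[
\|\delta_Q(R_\eps aR_\eps)\|\leq2(1+C)\|a\| .
\]
Finally $R_\eps S_0v=v-\eps R_\eps Q^2v\to v$ as $\eps\to0$, for all $v\in\D$. Thus $R_\eps\to R_0$ strongly, and Proposition \ref{basic} $(ii)$ applies.
\end{proof}

\section{Spectral triples and super-Virasoro nets}\label{sec:nets}

We use the notions of \cite[Sect.~3]{CHKL}; see also \cite{C,JLO}. In both definitions $\gA\subset B(\H)$ is a $\gamma$-invariant unital $*$-algebra.

\begin{definition}
Let $Q$ be an odd selfadjoint operator. Then $(\gA,\H,Q)$ is a \emph{graded $\theta$-summable spectral triple} if $\gA\subset D(\delta_Q)$ and $\Tr e^{-\beta Q^2}<\infty$ for all $\beta>0$. It is a \emph{quantum algebra} if also $\delta_Q(\gA)\subset\gA$.
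\end{definition}

\begin{definition}
Let $\delta:\gA\to\gA$ be a linear map which satisfies \eqref{rules} and extends to a $\sigma$-weakly closed superderivation of $\gA''$. Let $H$ be an even positive selfadjoint operator with $\Tr e^{-\beta H}<\infty$ for all $\beta>0$. Then $(\gA,\H,\delta)$ is a \emph{generalised quantum algebra} with Hamiltonian $H$ if every $a\in\gA$ preserves $D(H)$ and $[H,a]=\delta^2(a)$ on $D(H)$.
\end{definition}

A \emph{net} of such objects is an isotonous family $I\mapsto\gA(I)$ with $Q$, respectively $H$, independent of $I$. In the second case the maps $\delta_I$ must be compatible with inclusions of intervals.

\subsection*{The fields}

The super-Virasoro relations with real central charge $c$ are
\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\delta_{m+n,0},\\
[L_m,G_r]&=(\tfrac m2-r)G_{m+r},\\
G_rG_s+G_sG_r&=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
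\end{align*}
Here $m,n\in\ZZ$, while $r,s\in\ZZ$ for the Ramond algebra and $r,s\in\ZZ+\frac12$ for the Neveu-Schwarz algebra. Fix a graded unitary positive energy representation of either algebra on a pre-Hilbert space $V$. This means that $L_n$ and $G_r$ have formal adjoints $L_{-n}$ and $G_{-r}$, that $L_0$ is diagonalizable with nonnegative eigenvalues, and that the $L_n$ are even and the $G_r$ odd for a selfadjoint unitary $\Gamma$ on $V$. Let $\H$ be the completion of $V$, and let $\D=\bigcap_kD(L_0^k)$.

Let $\P$ be the space of real smooth $2\pi$-periodic functions on $\RR$. In the Ramond case put $\F=\P$. In the Neveu-Schwarz case let $\F$ consist of the real smooth functions with $f(\theta+2\pi)=-f(\theta)$. In both cases $\F\F\subset\P$ and $\P\F\subset\F$. With $\hat f_r=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)e^{-ir\theta}d\theta$, the smeared fields are
\[
L(h)=\sum_n\hat h_nL_n\quad(h\in\P),\qquad G(f)=\sum_r\hat f_rG_r\quad(f\in\F).
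\]
It is standard \cite{BS}, \cite[Sect.~6.3]{CKL} that they preserve $\D$ and are essentially selfadjoint on it. We use the same symbols for their closures. On $\D$, with $N=1+L_0$, one has
\begin{gather}
\|G(f)v\|\leq C\|f\|_{C^3}\|N^{1/2}v\|,\label{energy}\\
G(f)G(g)+G(g)G(f)=2L(fg)+\frac{c}{6\pi}\int_{-\pi}^{\pi}\big(f'g'-\tfrac14fg\big),\label{GG}\\
[L(h),G(f)]=iG\big(hf'-\tfrac12h'f\big).\label{LG}
\end{gather}

We recall the reason. The third relation with $s=-r$ gives $\|G_rv\|\leq C(1+|r|)\|N^{1/2}v\|$. Moreover $G_r$ shifts the eigenvalues of $L_0$ by $-r$, and $L_n$ is, up to a scalar, a sum of two products of Fermi modes. Hence the series converge on $\D$ and preserve it, and each smeared field $X$ satisfies $\|Xv\|\leq C\|Nv\|$ and $|(v,Xv)|\leq C(v,Nv)$. The latter bound also holds for $[N,X]$, which equals $iL(h')$ or $iG(f')$. These bounds on $X$ and $[N,X]$ are the hypotheses of Nelson's commutator theorem \cite[Thm.~X.37]{RS}, whose conclusion is essential selfadjointness.

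Write $X\sim Y$ when $X-Y$ is a scalar on $\D$. By \eqref{GG},
\begin{equation}\label{sim}
G(f)^2\sim L(f^2).
\end{equation}
In particular, \emph{every real linear combination of squares $G(f)^2$ is essentially selfadjoint on $\D$.}

\subsection*{The local algebras}

Let $\J$ be the set of nonempty open intervals of $\RR$ of length less than $2\pi$. These are the lifts of the nonempty, nondense open intervals of $S^1$. We write $I_0\Subset I$ for $\overline{I_0}\subset I$, and we call a function in $\P$ or $\F$ \emph{supported in $I$} if its support lies in $I+2\pi\ZZ$. For $I\in\J$ put
\[
\A(I)=\{e^{iL(h)},\,e^{iG(f)}:\ h\in\P,\ f\in\F\text{ supported in }I\}'' .
\]
This algebra is $\gamma$-invariant, depends only on the image of $I$ in $S^1$, and is generated by the $\A(I_0)$ with $I_0\Subset I$.

Two kinds of cutoff function will be used. If $I_0\Subset I$, the periodic or antiperiodic extension of a bump function gives $\varphi\in\F$ supported in $I$ and equal to $1$ on $I_0$. Also, for each $I\in\J$ there are $\chi,\tilde\chi\in\F$ with
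\begin{equation}\label{pair}
\chi^2+\tilde\chi^2=1,\qquad \chi=1\text{ on }I .
\end{equation}
In the Ramond case take $\chi=1$, $\tilde\chi=0$. In the Neveu-Schwarz case take $\chi=\cos\omega$, $\tilde\chi=\sin\omega$, where $\omega$ is smooth, vanishes on $I$, and satisfies $\omega(\theta+2\pi)=\omega(\theta)+\pi$.

The following properties are known, cf.\ \cite[Sect.~6.3]{CKL} and \cite{CHKL}. We prove them to keep the paper self-contained. Put $\alpha_s=\Ad e^{isL_0}$.

\begin{proposition}\label{net}
Let $I\in\J$.
\begin{itemize}
\item[$(i)$] $\A(I)$ is generated by the $e^{iG(f)}$ with $f$ supported in $I$.
\item[$(ii)$] (Graded locality) If $g\in\F$ vanishes on $I$, then $\delta_{G(g)}=0$ on $\A(I)$.
\item[$(iii)$] (Covariance) $\alpha_s(G(f))=G(f(\cdot-s))$ and $\alpha_s(\A(I))=\A(I+s)$.
\item[$(iv)$] (Outer regularity) $\A(I)=\bigcap_{J\Supset I}\A(J)$.
\end{itemize}
\end{proposition}

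\begin{proof}
$(i)$ Let $h\in\P$ be supported in $I$. Choose $\varphi\in\F$ supported in $I$ with $\varphi^2=1$ on $\supp h$, and put $f_\pm=(1\pm h/4)\varphi$. Then $L(h)\sim G(f_+)^2-G(f_-)^2$. By \eqref{core}, a bounded operator commuting with $G(f_+)$ and $G(f_-)$ commutes with $L(h)$.

$(ii)$ We use Nelson's criterion \cite[Cor.~9.2]{N}: if two symmetric operators $X,Y$ commute on a dense invariant domain on which $X^2+Y^2$ is essentially selfadjoint, then their closures are selfadjoint and commute strongly. Take $X=G(f)$, with $f$ supported in $I$, and $Y=i\Gamma G(g)$. They commute on $\D$ by \eqref{GG}, and $X^2+Y^2=G(f)^2+G(g)^2$ is essentially selfadjoint there. Now apply $(i)$ and Proposition \ref{basic} $(iii)$.

$(iii)$ More generally, let $h\in\P$ be strictly positive, let $\phi_s$ be the flow of $h\,d/d\theta$, and put $U_s=e^{isL(h)}$. For $0<\eps<\min h$ and $k=\sqrt{h-\eps}$, the operator $L(h)-\eps L_0\sim G(k\chi)^2+G(k\tilde\chi)^2$ is bounded below. So \eqref{energy} gives
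\[
\|G(f)v\|\leq C'\|f\|_{C^3}\big(\|L(h)v\|+\|v\|\big).
\]
This bound, and \eqref{LG} as an identity of forms, extend to $D(L(h))$ by closure. Define $f_s\in\F$ by $f_s\circ\phi_s=(\phi_s')^{1/2}f$, so that $\partial_sf_s=-(hf_s'-\frac12h'f_s)$. For $u,v\in D(L(h))$, the curves $U_su$ and $U_sv$ are differentiable in $\H$ and continuous in the graph norm of $L(h)$. Hence $(U_su,G(f_s)U_sv)$ is differentiable in $s$, and its derivative vanishes by \eqref{LG}. As $D(L(h))$ is a $U_s$-invariant core for all the $G(f)$, we obtain $U_sG(f)U_s^*=G(f_s)$. By $(i)$,
\[
U_s\A(I)U_s^*=\A(\phi_sI).
\]
The case $h=1$ is $(iii)$.

$(iv)$ Let $I=(p,q)$ and choose $h>0$ with $h(p)>1>h(q)$. For small $s>0$ we have $\phi_s(I)-s\Subset I$, hence $\phi_s(J)-s\subset I$ for some $J\Supset I$. If $b$ lies in the intersection, then $\alpha_{-s}(U_sbU_s^*)\in\A(I)$. Now let $s\to0$.
\end{proof}

\section{Local supercharges and smooth elements}\label{sec:local}

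The representation may still be of either type. A \emph{local supercharge} for $I\in\J$ is an operator $G(\chi)$ with $\chi\in\F$ equal to $1$ on $I$. By graded locality, the form
\[
\delta_I(a)=\delta_{G(\chi)}(a),\qquad a\in\A(I),
\]
does not depend on the choice of $\chi$. Together with covariance, this gives
\begin{equation}\label{compat}
\delta_J|_{\A(I)}=\delta_I\quad(I\subset J),\qquad \delta_{I+s}\circ\alpha_s=\alpha_s\circ\delta_I .
\end{equation}
Let $D(\delta_I)$ be the set of $a\in\A(I)$ for which $\delta_I(a)$ is bounded.

\begin{proposition}\label{invariance}
If $a\in D(\delta_I)$, then $\delta_I(a)\in\A(I)$, and $\delta_I^2(a)=[L_0,a]$ as forms.
\end{proposition}

\begin{proof}
Given $J\Supset I$, choose a local supercharge $T$ for $I$ whose test function is supported in $J$. By \eqref{core}, $\delta_I(a)=Ta-\gamma(a)T$ on $D(T)$. Every element of $\A(J)'$ commutes with $T$, $a$ and $\gamma(a)$, hence with $\delta_I(a)$. So $\delta_I(a)\in\A(J)$, and outer regularity gives the first claim.

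With $\chi,\tilde\chi$ as in \eqref{pair} we have $L_0\sim G(\chi)^2+G(\tilde\chi)^2$. By \eqref{square}, $[L_0,a]=\delta_{G(\chi)}^2(a)+\delta_{G(\tilde\chi)}^2(a)$. The last term is zero because $\tilde\chi$ vanishes on $I$.
\end{proof}

It follows that
\[
\gA(I)=\A(I)\cap C^\infty(\delta_{G(\chi)})
\]
is independent of the local supercharge $G(\chi)$, and that $\delta_I(\gA(I))\subset\gA(I)$. By Proposition \ref{basic} and \eqref{compat}, the $\gA(I)$ form an isotonous, rotation covariant family of $\gamma$-invariant unital $*$-algebras. It remains to prove density.

\begin{lemma}\label{squares}
For any $\chi,\varphi\in\F$, the operators $Q=G(\chi)$ and $T=G(\varphi)$ satisfy $(a)$ and $(b)$ of Lemma \ref{key}.
\end{lemma}

\begin{proof}
Condition $(a)$ was noted after \eqref{sim}. By \eqref{sim} and \eqref{LG},
\[
K=-[L(\varphi^2),G(\chi)]=iG(m\varphi),\qquad m=\varphi'\chi-\varphi\chi'\in\P .
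\]
Take a constant $M>\max|m|$. Then $g=\varphi\sqrt{M^2-m^2}$ belongs to $\F$, and $(m\varphi)^2+g^2=M^2\varphi^2$. By \eqref{sim} there is a constant $\kappa$ such that
\[
\|Kv\|^2+\|G(g)v\|^2=M^2\|Tv\|^2+\kappa\|v\|^2,\qquad v\in\D. \qedhere
\]
\end{proof}

\begin{theorem}\label{dense}
$\gA(I)$ is strongly dense in $\A(I)$ for every $I\in\J$.
\end{theorem}

\begin{proof}
The strong closure of $\gA(I)$ is a von Neumann algebra, so it suffices to show that it contains every $a\in\A(I_0)$ with $I_0\Subset I$. Choose $I_1$ with $I_0\Subset I_1\Subset I$. Let $T=G(\varphi)$, with $\varphi$ supported in $I_1$ and equal to $1$ on $I_0$, and let $Q$ be a local supercharge for $I$. Both are local supercharges for $I_0$, so $\delta_Q(a)=\delta_T(a)$. By Lemmas \ref{key} and \ref{squares},
\[
a_n=n^2(n+T^2)^{-1}a\,(n+T^2)^{-1}\in\A(I_1)\cap D(\delta_Q)=D(\delta_{I_1}),
\]
and $a_n\to a$ strongly.

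It is therefore enough to approximate $b\in D(\delta_{I_1})$. For $\rho\in C_c^\infty(\RR)$ with $I_1+\supp\rho\subset I$, put $b_\rho=\int\rho(s)\alpha_s(b)\,ds\in\A(I)$. By \eqref{compat}, Proposition \ref{invariance} and an integration by parts,
\[
\delta_I(b_\rho)=(\delta_{I_1}(b))_\rho,\qquad \delta_I^2(b_\rho)=[L_0,b_\rho]=ib_{\rho'} .
\]
Applying this to the derivatives of $\rho$, we see that all the $\delta_I^k(b_\rho)$ are bounded. Thus $b_\rho\in\gA(I)$, and $b_\rho\to b$ strongly as $\rho$ runs through an approximate identity.
\end{proof}

\section{Spectral triples from the Ramond algebra}\label{sec:R}

In the Ramond case the constant function $1$ belongs to $\F$. So $Q=G(1)$, the closure of $G_0$, is a local supercharge for all intervals at once, and $Q^2=L_0-c/24$. We obtain the main theorem of \cite{CHKL}.

\begin{theorem}\label{mainR}
Consider a graded unitary positive energy representation of the Ramond algebra with $\Tr e^{-\beta L_0}<\infty$ for all $\beta>0$. Put $Q=G_0$ and $\gA(I)=\A(I)\cap C^\infty(\delta_Q)$. Then $(\gA,\H,Q)$ is a net on $S^1$ of graded $\theta$-summable spectral triples, indeed of quantum algebras, and $\gA(I)$ is a strongly dense unital $*$-subalgebra of $\A(I)$ for every $I$.

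This applies to the irreducible unitary representation with central charge $c$ and lowest weight $c/24$, and there the Fredholm index of $Q$ is $1$.
\end{theorem}

\begin{proof}
The algebra $\gA(I)$ depends only on the image of $I$ in $S^1$. The first part thus follows from Propositions \ref{basic} and \ref{invariance} and Theorem \ref{dense}.

Let $\Omega$ be a lowest weight vector of weight $c/24$. Then $G_0\Omega=0$, since $G_0^2\Omega=0$. By the Poincar\'e-Birkhoff-Witt theorem, $V$ is spanned by the vectors
\[
L_{-n_1}\cdots L_{-n_k}G_{-r_1}\cdots G_{-r_l}\Omega,\qquad n_1\geq\dots\geq n_k>0,\quad r_1>\dots>r_l>0 .
\]
An odd element of the enveloping algebra has zero expectation in $\Omega$, because each of its ordered monomials contains a nonzero mode or $G_0$. Hence $(-1)^l$ defines a grading, for which $\Omega$ is even. Counting the spanning vectors gives, for $0<q<1$,
\[
\Tr q^{L_0}\leq q^{c/24}\prod_{n\geq1}\frac{1+q^n}{1-q^n}<\infty .
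\]
So $Q$ has compact resolvent, and $\ker Q=\ker(L_0-c/24)=\CC\Omega$ is even. The part of $Q$ mapping even to odd vectors is therefore Fredholm of index $1$.
\end{proof}

\section{Spectral triples from the Neveu-Schwarz algebra}\label{sec:NS}

A unitary positive energy representation of the Neveu-Schwarz algebra can always be graded: take $\Gamma=1$ on the eigenspaces of $L_0$ with eigenvalue in $[0,\frac12)+\ZZ$, and $\Gamma=-1$ on the others. The functions in $\F$ are now antiperiodic. If $\chi=1$ on $I$, then $-\chi=1$ on $I+2\pi$, and so
\begin{equation}\label{sign}
\gA(I+2\pi)=\gA(I),\qquad \delta_{I+2\pi}=-\delta_I .
\end{equation}
Thus the pair $(\gA(I),\delta_I)$ depends only on the image of $I$ in the double cover $\RR/4\pi\ZZ$ of $S^1$. For $I\Subset(-\pi,\pi)$ it is the pair defined in \cite[Sect.~5]{CHKL}.

\begin{theorem}\label{mainNS}
Consider a unitary positive energy representation of the Neveu-Schwarz algebra with $\Tr e^{-\beta L_0}<\infty$ for all $\beta>0$. Then $(\gA,\H,\delta)$ is a rotation covariant net of generalised quantum algebras with Hamiltonian $L_0$ on the double cover of $S^1$, and by restriction a net on $S^1\smallsetminus\{-1\}$. Each $\gA(I)$ is strongly dense in $\A(I)$. This applies to every irreducible unitary lowest weight representation.
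\end{theorem}

\begin{proof}
Density is Theorem \ref{dense}, and the net properties are \eqref{compat} and \eqref{sign}. By Propositions \ref{basic} and \ref{invariance}, $\delta_I:D(\delta_I)\to\A(I)$ is a weakly closed superderivation of $\A(I)=\gA(I)''$ which preserves $\gA(I)$. In particular it is $\sigma$-weakly closed. For $a\in\gA(I)$, Proposition \ref{invariance} and \eqref{core} show that $a$ preserves $D(L_0)$ and that $[L_0,a]=\delta_I^2(a)$ there. In an irreducible representation of lowest weight $h$, counting monomials as before gives
\[
\Tr q^{L_0}\leq q^h\prod_{n\geq1}\frac{1+q^{n-1/2}}{1-q^n}<\infty,\qquad 0<q<1. \qedhere
\]
\end{proof}

\begin{corollary}
Unless all the $G_r$ vanish, the net on $S^1\smallsetminus\{-1\}$ has no rotation covariant extension to $S^1$.
\end{corollary}

\begin{proof}
Fix $I\Subset(-\pi,\pi)$. Such an extension would give $\alpha_{2\pi}\delta_I\alpha_{-2\pi}=\delta_I$ on $\gA(I)$, hence $\delta_I=0$ there by \eqref{compat} and \eqref{sign}. Then $L_0$ commutes with $\gA(I)$, and by density with $\A(I)$. Since $\alpha_{2\pi}(G(f))=-G(f)$, we get $G(f)=0$ for all $f$ supported in $I$. Rotations and a partition of unity extend this to all $f\in\F$.
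\end{proof}

\section{Outlook}

The proof of Theorem \ref{dense} does not use the fact that $a$ is built from $L$ and $G$. In a Ramond representation, let $\B(I)\supset\A(I)$ be any isotonous, rotation covariant family of von Neumann algebras on $\H$. Suppose that $\B(I)$ is generated by the $\B(I_0)$ with $I_0\Subset I$, and that $\delta_{G(g)}=0$ on $\B(I)$ whenever $g$ vanishes on $I$. The same proof, with \eqref{square} in place of Proposition \ref{invariance}, shows that $\B(I)\cap C^\infty(\delta_Q)$ is strongly dense in $\B(I)$. For larger superconformal nets, such as those of \cite{CHKLX,CHL}, density can therefore be deduced from locality and covariance without examining the additional fields.

\end{document}
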